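# Ordering circuits of binary matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matroid is orderable if its circuits can be cyclically ordered so that two elements adjacent in one circuit are adjacent in every circuit containing both. Crenshaw and Oxley determined the non-binary orderable matroids and conjectured that every 3-connected orderable binary matroid is graphic. We disprove this conjecture and give a structure theorem in its place. Every consistent ordering of a 3-connected binary matroid comes from a graph whose cycles include all the circuits, and the matroids that arise are glued along triads from graphic pieces and pieces carried by cubic graphs. It follows that the conjecture holds for matroids without triads. We also determine which binary matroids have an orderable series extension, and deduce that every binary matroid is a minor of an orderable one.

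## 1 Introduction

Walking around a cycle of a graph puts its edges in a cyclic order, and whether two edges are consecutive does not depend on which cycle through them is chosen. Crenshaw and Oxley [2] asked which matroids share this property. This paper treats the binary case, which they left open.

An *ordering* of a matroid assigns to each circuit a cyclic order, taken up to reversal. It is *consistent* if two elements that are adjacent in some circuit are adjacent in all circuits containing both; we then call the elements *adjacent*. A matroid with a consistent ordering is *orderable*. Our terminology is that of [3], except that, as in [2], a *series extension* may add any number of elements. The main theorem of [2], where the two operations are defined, is the following.

**Theorem 1** (Crenshaw and Oxley). *The connected non-binary orderable matroids are the matroids built from some $U_{2,n}$ with $n\ge4$ by balanced series extensions and parallel-path additions.*

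The only 3-connected matroids in this class are the matroids $U_{2,n}$ themselves. Crenshaw and Oxley conjectured that all other 3-connected orderable matroids are graphic [2, Conjecture 4]. They proved this for 4-connected binary matroids with no series minor isomorphic to $F_7^*$, and hence for 4-connected regular matroids. Chang and Ruffoni [1], who study an oriented version of orderability, record the conjecture as open in September 2026. It fails even for regular matroids.

**Proposition 2.** *If a simple graph $G$ triangulates the projective plane, then $M^*(G)$ is 3-connected, orderable, and not graphic.*

These orderings still come from graphs. A *host* of a matroid $M$ is a graph $H$, with edge set $E(M)$ and no isolated vertices, in which every circuit of $M$ is a cycle. The graph may have other cycles too. In the language of [4, 5], the identity map is a circuit injection. A host induces a consistent ordering. We call $(M,H)$ a *pair* if $M$ is binary and $H$ is a host of $M$.

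There are two basic kinds of pair. A pair is *graphic* if $M=M(H)$, and *cubic* if $H$ is cubic. Thus a cubic pair is given by a cubic graph and a subspace of its cycle space that contains every connected component of each of its members. This subspace is the cycle space of the matroid.

Pairs can be glued together. Let $(M_1,H_1)$ and $(M_2,H_2)$ be pairs such that $K=E(M_1)\cap E(M_2)$ consists, in each $H_i$, of the three edges at a degree-three vertex $v_i$. Form $H$ from disjoint copies of $H_1-v_1$ and $H_2-v_2$ by letting each edge of $K$ join its two remaining ends. Let $M$ be the binary matroid on $E(H)$ whose cycle space consists of the sets that meet each $E(M_i)$ in a member of the cycle space of $M_i$. We call $(M,H)$ the *splice* of the two pairs. This is the dual of the usual 3-sum, with the common triad retained. Our main result is the following.

**Theorem 3.** *The following are equivalent for a 3-connected binary matroid $M$ with at least four elements:*

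*(i) $M$ is orderable;*

*(ii) $M$ has a host; and*

*(iii) $M$ is the matroid of a pair built by splicing from 3-connected graphic pairs and internally 4-connected cubic pairs.*

*Moreover, every consistent ordering of $M$ is induced by a host.*

Here the connectivity of a pair is that of its matroid. Theorems 1 and 3 together characterize all 3-connected orderable matroids, although we do not enumerate the cubic pieces. These pieces need not be regular: the dual of $PG(3,2)$ is one of them. The structure theorem shows that every counterexample to the conjecture has a triad.

**Theorem 4.** *A 3-connected orderable binary matroid with no triads is graphic. In particular, every 4-connected orderable binary matroid is graphic.*

Without 3-connectivity, orderability depends on the sizes of the series classes. For instance, $F_7^*$ and $M^*(K_5)$ become orderable only after suitable series extensions [2]. We solve the problem for all binary matroids up to series extension. A *star* of a matroid $M$ is a cocircuit that meets every circuit in at most two elements. The *star graph* $\Sigma(M)$ has vertex set $E(M)$, with two elements joined when some star contains both.

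**Theorem 5.** *A binary matroid $M$ has an orderable series extension if and only if every circuit of $M$ induces a connected subgraph of $\Sigma(M)$.*

No orderable matroid has $U_{3,5}$ or $\mathcal W^3$ as a minor [2]. There is no binary obstruction of this kind.

**Corollary 6.** *Every binary matroid is a minor of an orderable binary matroid.*

Section 2 develops the properties of stars and proves Proposition 2. Theorems 3 and 4 are proved in Section 3, and Theorem 5 and Corollary 6 in Section 4.

## 2 Preliminaries

We regard the elements of a binary matroid $M$ on $E$ as labelled vectors over $GF(2)$. For $S\subseteq E$, let $\sigma(S)$ be the sum of $S$ and $\langle S\rangle$ its span. The set $S$ is *null* if $\sigma(S)=0$, that is, if it is a disjoint union of circuits. The null sets form the cycle space of $M$; the word *cycle* on its own is reserved for graphs. The null sets of $M/F$ are the sets $S-F$ with $S$ null in $M$. Equivalently, they are the subsets of $E-F$ with sum in $\langle F\rangle$.

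The connectivity function is $\lambda(X)=\dim(\langle X\rangle\cap\langle E-X\rangle)$. A 3-connected matroid is *internally 4-connected* if it has no 3-separation with at least four elements on each side. Circuits and cocircuits of a binary matroid meet evenly. Hence a star meets each circuit in zero or two elements, and every triad is a star.

An *ear* of a set $F$ is a circuit $A$ of $M/F$ with $\sigma(A)\neq0$. The first lemma is standard.

**Lemma 7.** *Let $M$ be a connected binary matroid, and let $F$ be a nonempty set with $M|F$ connected. Every element outside $F$ lies in an ear of $F$. If $A$ is an ear, then $M|(F\cup A)$ is connected, has corank one more than $M|F$, and each of its circuits that meets $A$ contains $A$. If also $F$ is a circuit, then $F$ has a partition $(B_1,B_2)$ such that $A\cup B_1$ and $A\cup B_2$ are circuits.*

*Proof.* Given $e\notin F$, take a circuit $C$ that contains $e$ and meets $F$. Then $C-F$ is null in $M/F$, so it contains a circuit of $M/F$ through $e$. This is a proper subset of $C$, so it is an ear.

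Every ear $A$ has the form $C'-F$ for a circuit $C'$ meeting $F$, and a null subset of $F\cup A$ either contains or avoids $A$. This gives the assertions about $M|(F\cup A)$. If $F$ is a circuit, there are exactly three nonempty null subsets of $F\cup A$, namely $F$, $A\cup B_1$, and $A\cup B_2$, where $B_2=F-B_1$. Neither $B_i$ is empty, so none of the three sets contains another. Hence all three are circuits. ∎

The next lemma rests on a consequence of Tutte's path theorem [8], which we prove directly.

**Lemma 8.** *Let $M$ be binary, let $F\subseteq E$, and let $\pi$ be a linear functional on the cycle space of $M/F$. If $\pi(A)=1$ for every ear $A$ of $F$, then $\lambda_M(Y)\le1$ for every component $Y$ of $M/F$.*

*Proof.* Let $N=(M/F)|Y$. Since $Y$ is a separator of $M/F$,
$$\lambda_M(Y)=r(Y)+r(F)-r(Y\cup F)=\dim(\langle Y\rangle\cap\langle F\rangle).$$
The last space is the image under $\sigma$ of the cycle space of $N$. It is zero if $\pi$ vanishes on all circuits of $N$, so assume that $\pi(C_0)=1$ for some circuit $C_0$ of $N$.

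Adding ears in $N$ gives sets $C_0=X_0\subset X_1\subset\dots\subset X_k=Y$ such that $N|X_i$ is connected and has corank $i+1$. For $i\geq 1$, choose an element of $X_i-X_{i-1}$. By Lemma 7, it lies in two circuits of $N|X_i$ whose symmetric difference is $C_0$. One of these, say $C_i$, has $\pi(C_i)=0$, and hence $\sigma(C_i)=0$. The circuits $C_0,\dots,C_k$ form a basis for the cycle space of $N$, so the image of this space is spanned by $\sigma(C_0)$. ∎

A star can be recognized from the circuits through any one of its elements.

**Lemma 9.** *Let $M$ be a connected binary matroid with at least two elements, and let $e\in D\subseteq E$. If every circuit containing $e$ meets $D$ in exactly two elements, then $D$ is a star.*

*Proof.* Let $C$ be a circuit avoiding $e$. Take an ear $A$ of $C$ containing $e$, and the partition $(B_1,B_2)$ of $C$ from Lemma 7. Then
$$|B_1\cap D|=|B_2\cap D|=2-|A\cap D|\le1.$$
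So every circuit meets $D$ in zero or two elements, and $D$ is a disjoint union of cocircuits. Let $D'$ be the one containing $e$. If $f\in D-D'$, then a circuit through $e$ and $f$ meets $D'$ only in $e$, which is impossible. ∎

Stars will play the role of vertices. The next lemma corresponds to the absence of parallel edges.

**Lemma 10.** *Distinct stars of a 3-connected binary matroid $M$ share at most one element.*

*Proof.* Suppose that $D_1$ and $D_2$ are distinct stars and that $P=D_1\cap D_2$ has at least two elements. The sets $Q=D_1-P$ and $R=D_2-P$ are nonempty. A circuit containing two elements of $P$ avoids $Q\cup R$. Therefore $P$ lies in a single component $F$ of $M\backslash(Q\cup R)$.

Let $A$ be an ear of $F$. As $M|(F\cup A)$ is connected, $A$ meets $Q\cup R$, and there is a circuit $C$ with $A\subseteq C\subseteq F\cup A$ that meets $P$. Then $|C\cap P|=1$, so $|C\cap Q|=|C\cap R|=1$. Thus every ear of $F$ has exactly one element in each of $Q$ and $R$.

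Let $Y$ be a component of $M/F$ containing an ear. Lemma 8, with $\pi(S)=|S\cap Q|\bmod 2$, gives $\lambda(Y)\le1$. Since $|Y|\ge2$ and $|E-Y|\geq|P|\ge2$, this contradicts 3-connectivity. ∎

We end the section with the counterexamples, which do not depend on the lemmas above.

*Proof of Proposition 2.* A simple triangulation of a closed surface is 3-connected. By Euler's formula, $G$ has $3|V(G)|-3$ edges, so it is not planar. Hence $M^*(G)$ is 3-connected and not graphic.

Let $H$ be the cubic graph dual to $G$ in the projective plane. We show that $H$ is a host of $M^*(G)$. Let $B$ be a bond of $G$, and take the union of the faces of $H$ corresponding to the vertices on one side of $B$. The boundary of this region is a union of disjoint cycles of $H$ with edge set $B$. Each of these cycles is two-sided, so it separates the projective plane. Its edges therefore form a nonempty edge cut of $G$. As $B$ is a minimal nonempty cut, there is only one such cycle. ∎

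**Example 11.** The triangles
$$123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246$$
are the faces of an embedding of $K_6$ in the projective plane, with the Petersen graph as dual. Thus $M^*(K_6)$ is orderable. This can also be seen without topology. A bond of $K_6$ meets each listed triangle in zero or two edges, so it is a 2-regular subgraph of the Petersen graph. It has at most nine edges and the Petersen graph has girth five, so it is a single cycle.

**Example 12.** The edge cuts of $K_6$ whose sides have even size form a 4-dimensional space. Its fifteen nonempty members are bonds. Hence the binary matroid $M$ with this cycle space also has the Petersen graph as a host. The fifteen edges define distinct nonzero functionals on the space, so $M^*\cong PG(3,2)$. Thus $M$ is a 3-connected orderable binary matroid that is not regular.

## 3 A Characterization of 3-Connected Orderable Binary Matroids

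We first construct a host from a consistent ordering. We then compare the 3-separations of a matroid with those of its host, and use the comparison to obtain the decomposition in Theorem 3.

**Lemma 13.** *Let $M$ be a connected binary matroid with at least two elements, and fix a consistent ordering. For each element $e$, there are stars $D_1(e)$ and $D_2(e)$ whose intersection is the parallel class of $e$ and whose union consists of $e$ and the elements adjacent to $e$.*

*Proof.* Let $P$ be the parallel class of $e$, and let $X$ be the set of elements outside $P$ that are adjacent to $e$. By consistency, every circuit through $e$ of size at least three contains exactly two elements of $X$. Form a graph on $X$ with these 2-element sets as edges.

Suppose this graph has an odd cycle. Choose a corresponding circuit for each edge of the cycle. The symmetric difference of these circuits is a null set that contains $e$ and avoids $X\cup(P-e)$. It contains a circuit through $e$, a contradiction. Hence the graph has a bipartition $(X_1,X_2)$. Every circuit through $e$ meets $D_i(e)=P\cup X_i$ in exactly two elements, so Lemma 9 applies. ∎

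**Proposition 14.** *Every consistent ordering of a 3-connected binary matroid with at least four elements is induced by a host.*

*Proof.* The matroid is simple, so $D_1(e)$ and $D_2(e)$ are distinct stars meeting in $\{e\}$. Let $\mathcal D$ be the set of all stars $D_i(e)$. Suppose $e\in D_j(f)$, where $f\ne e$. Then $e$ and $f$ are adjacent, so $f\in D_i(e)$ for some $i$. By Lemma 10, $D_i(e)=D_j(f)$.

Thus each element $e$ lies in exactly two members of $\mathcal D$. Let $H$ be the graph on $\mathcal D$ in which $e$ joins these two members. Two elements are adjacent in the ordering exactly when they share an end in $H$. Each circuit forms a 2-regular subgraph of $H$ because the vertices are stars. This subgraph is connected because consecutive elements of the circuit share an end. ∎

From now on, a 3-connected pair is assumed to have at least four elements. We write $D_u$ for the set of edges at a vertex $u$ of a host, and call the edge cuts $D_u$ *trivial*.

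**Lemma 15.** *If $(M,H)$ is a 3-connected pair, then $H$ is simple and 3-edge-connected, each $D_u$ is a star, and each 3-edge-cut is a triad. Every nontrivial 3-edge-cut is a matching.*

*Proof.* Any two edges lie on a common cycle, so $H$ is connected and loopless. Each $D_u$ is a star by Lemma 9. An edge cut meets all circuits evenly, so it is a disjoint union of cocircuits. Hence $H$ is 3-edge-connected and its 3-edge-cuts are triads. As $H$ has at least three vertices, the stars $D_u$ are distinct. Lemma 10 now shows that $H$ is simple, and that a 3-edge-cut with two edges at $u$ equals $D_u$. ∎

Let $(X,Y)$ be a 3-separation of a 3-connected binary matroid $M$. We write $T=\{t_1,t_2,t_3\}$ for the set of nonzero vectors in $\langle X\rangle\cap\langle Y\rangle$. Let $M_X'$ be the extension of $M|X$ by three new elements $t_1,t_2,t_3$, which form a triangle. Let $M_X''$ be the extension of $M|X$ by the three elements $k_i=t_i+w$, where $w$ is a vector outside $\langle E\rangle$. These form a triad. The next lemma is a form of a known fact about 3-sums [6].

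**Lemma 16.** *The matroid $\operatorname{si}(M_X')$ is 3-connected. The matroid $M_X''$ is 3-connected unless some $k_i$ is in series with an element of $X$.*

*Proof.* Let $N$ be $M_X'$ or $M_X''$, and let $K=E(N)-X$. Since $\langle K\rangle\cap\langle X\rangle=\langle Y\rangle\cap\langle X\rangle$, the functions $\lambda_N$ and $\lambda_M$ agree on subsets of $X$.

Let $(A,B)$ be a $j$-separation of $N$, where $j\in\{1,2\}$ and $|B\cap K|\ge2$. As $K$ is a triangle or a triad, $\lambda_M(A-K)\le\lambda_N(A)\le j-1$. Thus $|A-K|\le j-1$, so $A$ consists of one element of $K$ and $j-1$ elements of $X$. No element of $K$ is a loop or a coloop. Hence $N$ is connected, $j=2$, and $A$ is a series or parallel pair. By orthogonality with $K$, it is a parallel pair if $N=M_X'$ and a series pair if $N=M_X''$. ∎

**Lemma 17.** *Let $(X,Y)$ be a 3-separation of a 3-connected binary matroid $M$, and let $S$ be an independent subset of $X$ with $\sigma(S)=t\in T$.*

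*(i) There is a circuit $C$ meeting $Y$ such that $C\cap X=S$.*

*(ii) If $\langle S\rangle\cap T=\{t\}$, and $y$ and $y'$ are distinct elements of $Y$, then $C$ can be chosen to meet $\{y,y'\}$.*

*Proof.* For (i), we first find a circuit $A$ of $M/X$ with $\sigma(A)=t$. Suppose there is none. Every null set of $M/X$ has its sum in $\langle T\rangle$. Let $\pi$ take the value $0$ on those with sum in $\{0,t\}$ and the value $1$ on the others. By Lemma 8 and 3-connectivity, each component of $M/X$ is a single element. It is a loop of $M/X$, since $M$ has no coloops. The elements of $Y$ are therefore distinct vectors of $T$. As $|Y|\geq3$, one of them is $t$, a contradiction.

Now $S\cup A$ is null. Any null subset of it meets $A$ in $\emptyset$ or $A$. Since $S$ is independent, it then meets $S$ in $\emptyset$ or $S$, respectively. So $S\cup A$ is a circuit.

For (ii), extend $M|Y$ by a new element $t$, and let $U$ be the union of the components not containing $t$. Then $\langle U\rangle\cap\langle(Y-U)\cup t\rangle=\{0\}$, so
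$$\lambda_M(U)=\dim\big(\langle U\rangle\cap\langle(Y-U)\cup T\rangle\big)\le1.$$
Hence $|U|\le1$, and the extension has a circuit $I\cup t$ in which $I\subseteq Y$ meets $\{y,y'\}$. The set $S\cup I$ is null. The two parts of any null subset of it have a common sum in $\{0,t\}$. As $S$ and $I$ are independent, $S\cup I$ is a circuit. ∎

**Lemma 18.** *(i) A splice of pairs is a pair, and it is graphic if both pairs are graphic.*

*(ii) Let $(M,H)$ be a 3-connected pair with a nontrivial 3-edge-cut $K$. Let $F_1$ and $F_2$ be the sets of edges within its two sides, and let $H_i$ be obtained from $H$ by identifying all vertices on the side of $F_{3-i}$ and deleting $F_{3-i}$. Then each $(F_i,E-F_i)$ is a 3-separation, and $(M,H)$ is the splice of the 3-connected pairs $(M/F_2,H_1)$ and $(M/F_1,H_2)$.*

*Proof.* In (i), a minimal nonempty null set that avoids the common set $K$ is a circuit of one of the two matroids. One that meets $K$ does so in two elements. It contains a circuit of each matroid through these two elements, so it is the union of these circuits. In both cases it is a cycle of the new graph. The assertion about graphic pairs follows because the null sets of a cycle matroid are the subgraphs with all degrees even.

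In (ii), a circuit avoiding $K$ lies in $F_1$ or $F_2$. Hence, if null sets $S$ and $S'$ agree on $K$, then each $(S\triangle S')\cap F_i$ is null. It follows that $(S-F_2)\cup(S'-F_1)$ is null, so $M$ has the cycle space required of the splice. It also follows that $\sigma(S\cap F_i)$ depends only on $S\cap K$, which is one of the four even subsets of $K$. Thus $\lambda(F_i)\le2$. By Lemma 15, $|F_i|\ge3$, so $(F_i,E-F_i)$ is a 3-separation.

The same description of the null sets shows that $M/F_2\cong M''_{F_1}$, with $K$ as the new triad. Being a contraction of $M$, this matroid has no series pairs, so it is 3-connected by Lemma 16. Each of its circuits is $C-F_2$ for a circuit $C$ of $M$, and so is a cycle of $H_1$. The argument for $M/F_1$ is symmetric. ∎

Let $(M,H)$ be a 3-connected pair. For $S\subseteq E$, let $\partial S$ be the set of vertices meeting an odd number of edges of $S$. This is empty when $S$ is null, so it depends only on $\sigma(S)$. We therefore also regard $\partial$ as a linear map on $\langle E\rangle$.

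The *boundary* of a 3-separation $(X,Y)$ is the set of vertices of $H$ meeting both $X$ and $Y$. For $t\in T$, the set $\partial t$ is an even subset of the boundary. It is nonempty since, by Lemma 17(i), $t$ is the sum of a nonempty proper subset of a cycle. Conversely, if $u$ is a boundary vertex, then a circuit through an $X$-edge and a $Y$-edge at $u$ shows that $u$ lies in some $\partial t_i$. As $t_1+t_2+t_3=0$, it lies in exactly two of these sets. So the boundary is a disjoint union $W_1\cup W_2\cup W_3$, where
$$\partial t_1=W_2\cup W_3,\qquad \partial t_2=W_1\cup W_3,\qquad \partial t_3=W_1\cup W_2.$$
The sizes of the $W_i$ have the same parity, and at most one is zero.

Call $(X,Y)$ *tame* if its boundary has at most three vertices. In that case each $W_i$ is a single vertex $u_i$, and $\partial$ maps $\langle T\rangle$ bijectively onto the even subsets of the boundary.

**Lemma 19.** *Let $(M,H)$ be a 3-connected pair that is not internally 4-connected. Then it has a tame 3-separation with at least four elements on each side.*

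*Proof.* Choose a 3-separation $(X,Y)$ with $|X|,|Y|\ge4$ and with $Y$ minimal.

Suppose first that some vertex meets exactly one edge $y$ of $Y$. Then $y\in\operatorname{cl}^*(X)$. By 3-connectivity, $\lambda(Y-y)=2$ and $y\in\operatorname{cl}^*(Y-y)$. Minimality gives $|Y|=4$, so $Y-y$ is a triangle or a triad. It is a triangle, since $M^*$ has no four-point line. By orthogonality, a cocircuit through $y$ contained in $Y$ is a triad $\{y,a,b\}$. The edges $a$ and $b$ of the triangle share a vertex $v$, and $D_v=\{y,a,b\}$ by Lemma 10. Thus $Y$ meets only three vertices other than $v$, and $(X,Y)$ is tame.

We may now assume that every boundary vertex meets at least two edges of $Y$.

**19.1.** *If $u\in W_1$, then $(D_u\cap X)\cup\{t_2,t_3\}$ is a star of $M_X'$.*

By Lemma 9, it suffices to check the circuits through $t_2$. The circuit $T$ meets the set in two elements. Any other is $S\cup t_2$, $S\cup\{t_1,t_2\}$, or $S\cup\{t_2,t_3\}$, where $S\subseteq X$ is independent. In the first two cases, $u\in\partial S$, and $S$ lies in a cycle by Lemma 17(i). So $S$ has exactly one edge at $u$. In the last case, $\sigma(S)=t_1$ and $S$ spans neither $t_2$ nor $t_3$. By Lemma 17(ii), $S$ lies in a cycle having a $Y$-edge at $u$. Since $u\notin\partial S$, no edge of $S$ meets $u$. This proves 19.1.

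Suppose that $u$ and $u'$ are distinct vertices in the same $W_i$. By 19.1 and symmetry, together with Lemmas 10 and 16, we have $D_u\cap X=D_{u'}\cap X$. As $H$ is simple, this set is the single edge $uu'$. In particular, $W_i=\{u,u'\}$.

If $(X,Y)$ is not tame, then, by parity, each $W_i$ is empty or has this form. So at most three edges of $X$ meet the boundary, and each has both ends there. The other edges of $X$, of which there is at least one, share no vertex with the remaining edges of $H$. This contradicts the connectivity of $H$. ∎

**Corollary 20.** *A 3-connected cubic pair whose host has only trivial 3-edge-cuts is internally 4-connected.*

*Proof.* Otherwise, take $(X,Y)$ as in Lemma 19. Assign each vertex to whichever of $X$ and $Y$ contains at least two of its edges. If at most one vertex is assigned to $X$, then counting ends of edges gives $2|X|\le3+3$, a contradiction. The same holds for $Y$. An edge between the two classes is the minority edge at a boundary vertex, so there are at most three such edges. They form a nontrivial 3-edge-cut, a contradiction. ∎

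To identify the pairs that cannot be split by Lemma 18, we use a theorem of Seymour [7] and one of Sanders and Sanders [4].

**Theorem 21.** *Three elements of an internally 4-connected binary matroid lie in a common circuit unless they form a cocircuit, or the matroid is the cycle matroid of a graph in which they are edges with a common vertex.*

**Theorem 22.** *Let $G$ be a simple 3-connected graph and $H$ a simple graph without isolated vertices. A bijection from $E(G)$ to $E(H)$ that takes cycles to cycles is induced by a graph isomorphism.*

**Proposition 23.** *A 3-connected pair whose host has only trivial 3-edge-cuts is graphic or cubic.*

*Proof.* Let $(M,H)$ be a counterexample with $|E(M)|$ minimum. Some vertex has degree at least four. Three edges at this vertex lie in no circuit and do not form a cocircuit. If $M$ were internally 4-connected, then it would be graphic by Theorem 21, and Theorem 22 would give $M=M(H)$. So, by Lemma 19, there is a tame 3-separation $(X,Y)$ with $|X|,|Y|\ge4$.

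Call a set of edges *bad* if it contains a cycle of $H$ that is not null in $M$. Suppose neither $X$ nor $Y$ is bad. Then $\partial$ is injective on each of $\langle X\rangle$ and $\langle Y\rangle$. For a cycle $C$ of $H$, the set $\partial(C\cap X)=\partial(C\cap Y)$ is an even subset of the boundary, so it is $\partial t$ for some $t\in\langle T\rangle$. Hence $\sigma(C\cap X)=t=\sigma(C\cap Y)$, and $C$ is null. This gives $M=M(H)$, a contradiction.

We may therefore choose a tame 3-separation $(X,Y)$ with $X$ bad and $|Y|\ge4$ and, subject to this, with $X$ minimal. Let $u_1,u_2,u_3$ be its boundary vertices.

**23.1.** *Each $u_i$ meets at least two edges of $X$.*

Suppose $x$ is the only edge of $X$ at $u_i$. Then $X-x$ is bad, so it has at least three elements. As $x\in\operatorname{cl}^*(Y)$, the partition $(X-x,Y\cup x)$ is a 3-separation. Its boundary loses $u_i$ and gains at most one vertex. This contradicts the choice of $X$.

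Let $N=M_X''$. Form $G$ from the subgraph $H[X]$ by adding a vertex $z$, joined to each $u_i$ by the edge $k_i$.

**23.2.** *$(N,G)$ is a 3-connected pair with $N\ne M(G)$ and $|E(N)|<|E(M)|$.*

Up to symmetry, a circuit of $N$ not contained in $X$ is $S\cup\{k_2,k_3\}$, where $S\subseteq X$ is independent and $\sigma(S)=t_1$. By Lemma 17(i), $S$ is a proper subset of a cycle. As $\partial S=\{u_2,u_3\}$, it is a path from $u_2$ to $u_3$. Thus $G$ is a host of $N$. Since $X$ is bad and $|Y|\ge4$, only 3-connectivity remains to be checked.

If this fails, then by Lemma 16 we may assume that $k_1$ is in series with some $x\in X$. Put $P=D_{u_1}\cap X$. For a circuit $C$ of $M$, the set $C\cap X$ extends, by adding some of the $k_i$, to a null set of $N$. This set contains $k_1$ exactly when $|C\cap P|=1$. Hence $x\in C$ if and only if $|C\cap P|=1$. By 23.1, $|P|\geq2$, and any two elements of $P$ lie in a circuit, so $x\notin P$. By Lemma 9, $P\cup x$ is a star. It differs from $D_{u_1}$ and shares $P$ with it, contrary to Lemma 10. This proves 23.2.

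Call an edge $k$ of a pair *tight* if every circuit that passes through both ends of $k$ spans $k$.

**23.3.** *If $u_i$ meets at least two edges of $Y$, then $k_i$ is tight in $(N,G)$.*

Take $i=1$. Suppose a circuit of $N$ passes through $z$ and $u_1$ but does not span $k_1$. It has the form $S\cup\{k_2,k_3\}$, where $\sigma(S)=t_1$ and $S$ has two edges at $u_1$. Since $k_1=k_2+t_3=k_3+t_2$, the set $S$ spans neither $t_2$ nor $t_3$. By Lemma 17(ii), some circuit of $M$ contains $S$ and a $Y$-edge at $u_1$. This circuit has three edges at $u_1$, a contradiction.

**23.4.** *$(N,G)$ has a tight edge, and every nontrivial 3-edge-cut of $G$ contains a tight edge.*

Let $K$ be either $D_z$ or a nontrivial 3-edge-cut of $G$, and suppose $K$ has no tight edge. Let $V$ be the side of $K$ not containing $z$, so $|V|\ge3$. By 23.3, each $u_i$ in $V$ meets just one edge of $Y$. Hence at most three edges of $H$ leave $V$. Moreover, $H$ has at least two vertices outside $V$. When $K=D_z$, this is because $|Y|\ge4$, so some edge of $Y$ avoids the boundary. Otherwise, it is because $K$ is a matching. Thus $H$ has a nontrivial 3-edge-cut, a contradiction.

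Now replace $(N,G)$ by a smallest pair satisfying 23.2 and 23.4.

**23.5.** *$G$ has only trivial 3-edge-cuts.*

Suppose $K$ is a nontrivial 3-edge-cut, and split $(N,G)$ as in Lemma 18. One of the two resulting pairs, say $(N/F_2,G_1)$, is not graphic.

We claim that each tight edge $k$ of $(N,G)$ outside $F_2$ is tight in this pair. Suppose instead that $C_1$ is a circuit of $N/F_2$ that passes through both ends of $k$ in $G_1$ and does not span $k$. It suffices to find a circuit $C$ of $N$, with $C-F_2=C_1$, that passes through both ends of $k$ in $G$. Indeed, $C$ then spans $k$ in $N$, so $C_1$ spans $k$ in $N/F_2$.

If $k\notin K$, any circuit $C$ with $C-F_2=C_1$ will do. If $k\in K$, then $C_1$ contains $K-k$. It is a path of $G$, so it is independent in $N$. Its sum lies in $\langle F_2\rangle$, and no nonempty proper subset of it has this property. The end of $k$ on the side of $F_2$ meets at least two edges of $F_2$. Lemma 17(ii), applied to $(E(N)-F_2,F_2)$, now supplies $C$. This proves the claim.

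The cut $K$ contains a tight edge, and every nontrivial 3-edge-cut of $G_1$ is one of $G$. So $(N/F_2,G_1)$ satisfies 23.2 and 23.4. This contradiction proves 23.5.

By the minimality of $M$, the graph $G$ is cubic. It is not $K_4$, since a 3-connected binary matroid on six elements has corank three, which would force $N=M(G)$. So $G$ has at least nine edges and, by 23.5, no triangles. Hence $N$ has no triangles. By Corollary 20, $N$ is internally 4-connected.

Let $k$ be a tight edge. The matroid $N/k$ is connected, simple, and cosimple, with at least eight elements. If it had a 2-separation $(A,B)$, we could assume that $|A|\ge3$ and $|B|\ge4$. Then $(A\cup k,B)$ would violate internal 4-connectivity. So $N/k$ is 3-connected.

A circuit of $N/k$ is either $C-k$ for a circuit $C$ of $N$ containing $k$, or a circuit of $N$ that does not span $k$. Since $k$ is tight, a circuit of the second kind meets at most one end of $k$. Thus $G/k$ is a host of $N/k$. It has a vertex of degree four and only trivial 3-edge-cuts. Contracting $k$ changes the corank of neither $N$ nor $M(G)$, so $N/k\ne M(G/k)$. This contradicts the minimality of $M$. ∎

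*Proof of Theorem 3.* Proposition 14 gives the last assertion and shows that (i) implies (ii). A host induces a consistent ordering, so (ii) implies (i). By Lemma 18(i), (iii) implies (ii). Finally, given a host, apply Lemma 18(ii) repeatedly until no piece has a nontrivial 3-edge-cut. Each piece is then graphic or cubic by Proposition 23, and the cubic pieces are internally 4-connected by Corollary 20. ∎

*Proof of Theorem 4.* Binary matroids with at most six elements are graphic, and larger 4-connected matroids have no triads. So let $M$ be 3-connected, orderable, and binary, with at least seven elements and no triads. By Theorem 3, it has a host $H$. By Lemma 15, $H$ has no 3-edge-cuts; in particular, it is not cubic. Proposition 23 gives $M=M(H)$. ∎

## 4 Orderable Series Extensions

This section proves Theorem 5. To construct an ordering, we first allow each circuit of a series extension to be arranged in several disjoint cycles. We then show how to merge two of the cycles for one circuit without changing the number of cycles for any other.

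*Proof of Theorem 5.* Both conditions can be checked on components, and both hold for a one-element matroid. So assume that $M$ is connected and has at least two elements. A series extension of $M$ is given by disjoint nonempty sets $S_e$ for $e\in E$. Its circuits are the sets $S_C=\bigcup_{e\in C}S_e$, where $C$ is a circuit of $M$.

Suppose such an extension has a consistent ordering. Let $x\in S_e$ and $y\in S_f$ be adjacent, where $e\ne f$. By Lemma 13, a star $D$ of the extension contains $x$ and $y$. Two elements of the same $S_g$ form a cocircuit, so $D$ meets each $S_g$ at most once. By Lemma 9, $\{g: D\cap S_g\ne\emptyset\}$ is a star of $M$, and it contains $e$ and $f$. Following the ordering around $S_C$ now shows that $C$ induces a connected subgraph of $\Sigma(M)$.

Conversely, suppose that every circuit induces a connected subgraph of $\Sigma(M)$. Then every element lies in a star. Given disjoint nonempty finite sets $S_e$ and a simple graph $\Gamma$ on their union, call an edge with both ends in $S_e$ an *$e$-link*, or just a *link*. Write $\Gamma_C$ for the subgraph induced by $S_C$. We call $\Gamma$ a *wiring* if

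(a) $\Gamma_C$ is 2-regular for every circuit $C$;

(b) every vertex is an end of a link; and

(c) whenever $e$ and $f$ are joined in $\Sigma(M)$, some edge joins $S_e$ to $S_f$.

Wirings exist. For each star $D$ and each $e\in D$, put two vertices $(D,e,1)$ and $(D,e,2)$ in $S_e$ and join them. Also join $(D,e,i)$ to $(D,f,i)$ for all distinct $e,f\in D$ and each $i\in\{1,2\}$. Then $\Gamma_C$ is a disjoint union of 4-cycles, one for each star meeting $C$.

Choose a wiring that minimizes the total number of components of the graphs $\Gamma_C$. If each $\Gamma_C$ is connected, these cycles consistently order a series extension of $M$. Suppose, then, that $\Gamma_{C_0}$ is disconnected for some circuit $C_0$.

Subdividing an $e$-link with new vertices of $S_e$ gives a wiring with the same numbers of components. Whenever we delete a link below, we first subdivide it into three links and operate on the middle one. This preserves (b) and keeps the graph simple. Only links are ever deleted, so (c) is preserved too.

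We use the following operation, called a *detour*. Take a star $D$ and, for each $g\in D$, a directed $g$-link $(a_g,b_g)$. Delete these links. For each $g\in D$, add two new vertices to $S_g$, joined by a directed link $(a_g',b_g')$. Finally, join $a_g$ to $a_h'$ and $b_g$ to $b_h'$ for all distinct $g,h\in D$.

If $C$ avoids $D$, a detour does not change $\Gamma_C$. Otherwise $C\cap D=\{g,h\}$ for some $g$ and $h$, and the links $a_gb_g$ and $a_hb_h$ of $\Gamma_C$ are replaced by the paths
$$a_g\,a_h'\,b_h'\,b_g\qquad\text{and}\qquad a_h\,a_g'\,b_g'\,b_h .$$
So a detour gives a wiring and preserves the number of components of every $\Gamma_C$. Note that, in $\Gamma_C$, the new $h$-link takes the position and direction of the old $g$-link.

By (c) and the connectivity of $C_0$ in $\Sigma(M)$, there is an element $e_0\in C_0$ such that $S_{e_0}$ meets two components of $\Gamma_{C_0}$. By (b), each of these contains an $e_0$-link. Take a walk $e_0,e_1,\dots,e_n$ in $\Sigma(M)$ whose vertex set is $C_0$. Say that two directed links are *aligned* in $\Gamma_C$ if they lie on the same cycle of $\Gamma_C$ and point the same way around it.

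**5.1.** *For each $i\in\{0,\dots,n\}$, subdivisions and detours produce a wiring with directed $e_i$-links $\ell$ and $m$ such that*

*(i) $\ell$ and $m$ lie in different components of $\Gamma_{C_0}$; and*

*(ii) $\ell$ and $m$ are aligned in $\Gamma_C$ whenever $C$ contains $e_i$ but does not contain $\{e_0,\dots,e_i\}$.*

For $i=0$, we have found links satisfying (i), and (ii) is vacuous. Suppose 5.1 holds for some $i<n$, and let $D$ be a star containing $e_i$ and $e_{i+1}$. Put $\ell_{e_i}=\ell$ and $m_{e_i}=m$. For each $g\in D-e_i$, subdivide a directed $g$-link into two links $\ell_g$ and $m_g$. These are aligned in every $\Gamma_C$ with $g\in C$. Perform one detour with the links $(\ell_g)_{g\in D}$ and another with the links $(m_g)_{g\in D}$. Let $\ell'$ and $m'$ be the two new directed $e_{i+1}$-links.

Let $C$ be a circuit containing $e_{i+1}$, and write $C\cap D=\{e_{i+1},g\}$. In $\Gamma_C$, the links $\ell'$ and $m'$ take the positions and directions of $\ell_g$ and $m_g$. If $C=C_0$, then $g=e_i$, so they lie in different components. Now suppose that $C$ does not contain $\{e_0,\dots,e_{i+1}\}$. If $g\ne e_i$, the links are aligned by construction. If $g=e_i$, they are aligned by the induction hypothesis. This proves 5.1.

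Let $\ell=(a,b)$ and $m=(c,d)$ be the links given by 5.1 for $i=n$. Delete them and add the links $ac$ and $bd$. The result is a wiring in which two cycles of $\Gamma_{C_0}$ have merged.

Let $C$ be any other circuit. If $e_n\notin C$, then $\Gamma_C$ is unchanged. If $e_n\in C$, then $\ell$ and $m$ were aligned in $\Gamma_C$, since $C$ does not contain $C_0$. The exchange reverses the segment of their cycle from $b$ to $c$, and leaves it a single cycle. So the total number of components has dropped, contradicting the choice of wiring. ∎

As an illustration, every cocircuit of $F_7$ is a four-element circuit, so $F_7$ has no stars and no orderable series extension. On the other hand, two edges of $K_n$ with a common end lie in a triad of $M^*(K_n)$, and every bond of $K_n$ forms a connected subgraph. Hence $M^*(K_n)$ has an orderable series extension for every $n$. The case $n=5$ was found in [2].

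*Proof of Corollary 6.* Let $M$ be binary. Every binary matroid is a minor of a simple one, so $M^*$ is a minor of $PG(r,2)$ for some $r\ge2$. Thus $M$ is a minor of $N=PG(r,2)^*$. Any two elements of $N$ lie in a triad, so $\Sigma(N)$ is complete. By Theorem 5, $N$ has an orderable series extension. This extension is binary and has $M$ as a minor. ∎
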